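\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bd}{\partial}
\newcommand{\vd}{\ensuremath{\mathsf{VD}}}
\newcommand{\ovd}[1]{\ensuremath{#1\textnormal{-}\mathsf{VD}}}
\newcommand{\fvd}{\ensuremath{\mathsf{FVD}}}

\title{Geodesic Voronoi Diagrams in a Simple Polygon\\ by Sorting the Sites by Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oh and Ahn gave algorithms for the geodesic nearest-point, order-$k$ and farthest-point Voronoi diagrams of $m$ points in a simple $n$-gon. Their nearest-point algorithm takes $O(n+m\log m\log^2 n)$ time. We give a short deterministic proof of all three of their bounds. We sort the sites by geodesic distance from one vertex of the polygon. In this order the nearest-point diagram can be built by plain divide and conquer, with no sweep and no events. The same order gives the farthest-point diagram along the boundary in a single scan.
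\end{abstract}

\section{Introduction}
Let $P$ be a simple polygon with $n$ vertices, and let $S$ be a set of $m\ge2$ points of $P$, called \emph{sites}. We measure the distance between two points by the length of the shortest path that joins them inside $P$. Grouping the points of $P$ by their nearest site gives the \emph{geodesic nearest-point Voronoi diagram} of $S$. Grouping them by their set of $k$ nearest sites, where $1\le k\le m-1$, gives the \emph{geodesic order-$k$ Voronoi diagram}. The case $k=m-1$ is the \emph{geodesic farthest-point Voronoi diagram}. Neighboring cells are separated by chains of hyperbolic arcs and line segments, and the task is to list these chains with their incidences.

The nearest-point diagram was studied by Aronov~\cite{Aronov}, and Papadopoulou and Lee~\cite{PL} computed it in $O((n+m)\log(n+m))$ time. Oh and Ahn~\cite{OA} removed the logarithmic factor from the term $n$. They sweep $P$ with a shortest path and maintain a beach line through four types of events. Liu~\cite{Liu} reached $O(n+m\log m+m\log^2n)$ time by moving wavefronts through a triangulation with eight different operations. Oh~\cite{Oh} obtained the optimal $O(n+m\log m)$ with a balanced geodesic triangulation and tentative prune-and-search. Recently Brewer and Wang~\cite{BW} matched Liu's bound, even for weighted sites, by maintaining a beach line along a shrinking geodesic circle.

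For the order-$k$ diagram, Liu and Lee~\cite{LL} gave an $O(k^2(n+m)\log(n+m))$-time algorithm, which Oh and Ahn improved for small $m$ by running their sweep with $k$ beach lines. For the farthest-point diagram, Aronov et al.~\cite{AFW} gave an $O((n+m)\log(n+m))$-time algorithm. The faster method of Oh and Ahn needs the geodesic convex hull of $S$, its geodesic center, and an algorithm of Oh et al.~\cite{OBA} for the diagram along the boundary. Barba~\cite{Barba} (with randomization) and Wang~\cite{Wang} later achieved $O(n+m\log m)$ time.

\paragraph{Our results.}
We give a simpler proof of the three main bounds of Oh and Ahn. We compute deterministically
\begin{itemize}
\item the nearest-point diagram in $O(n+m\log m\log^2n)$ time (Theorem~\ref{thm:near}),
\item the order-$k$ diagram in $O(k^2m\log m\log^2n+\min\{nk,n(m-k)\})$ time (Theorem~\ref{thm:k}),
\item the farthest-point diagram in $O(n+m\log m+m\log^2n)$ time (Theorem~\ref{thm:far}).
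\end{itemize}
The space bounds match theirs as well. We do not improve any running time. The gain is that the nearest-point algorithm needs no beach line, wavefront or event queue: it works on linked lists, with one operation that clips a cell by a bisector. None of the three algorithms computes a geodesic hull, a geodesic center, or a point equidistant from a segment and two sites.

We use no lemma of~\cite{OA}. Besides classical properties of shortest paths, we rely only on the older results quoted as Lemmas~\ref{lem:bis}, \ref{lem:ds} and~\ref{lem:size}.

\subsection{Outline}
Fix a vertex $o$ of $P$, and split the sites at their median distance from $o$. From a site of the nearer half we can walk to $o$, and from a site of the farther half we can walk away from $o$ to the boundary, without ever being equidistant from the two halves. So the seam between the halves has no closed loop, and we can find all of it by starting from the boundary. We trace it while storing only the two ends of each Voronoi edge, and fill in the hyperbolic arcs at the very end. The order-$k$ diagram follows by repeated calls to this algorithm.

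Many ingredients have earlier sources. Merging along a seam is due to Shamos and Hoey~\cite{SH}, and Aronov~\cite{Aronov} used it in polygons, splitting the polygon instead of the sites. The role of an acyclic seam is explicit in Klein's work~\cite{Klein}. Circle sweeps~\cite{DK,BW} meet the sites in order of distance from a point, and Agarwal et al.~\cite{AAS} use such an order along a diagonal. Postponing the hyperbolic arcs, and locating a Voronoi vertex by two nested binary searches, are ideas of~\cite{OA}; see also~\cite{AAS}. The passage from order $i$ to order $i+1$ is Lee's~\cite{Lee}, and was used for geodesic distance in~\cite{LL,AAS}. The last phase of our farthest-point algorithm adapts Skyum's planar algorithm~\cite{Skyum} and is close to the reverse sweep of~\cite{AFW}.

\section{Preliminaries}
We write $\pi(x,y)$ for the shortest path in $P$ from $x$ to $y$, and $d(x,y)$ or $d_x(y)$ for its length. A locally shortest path is shortest, so prolonging the last edge of a shortest path inside $P$ gives another one. Shortest paths are unique, so two paths from the same point never meet again after they separate. Their last common point is their \emph{junction}. The \emph{bends} of a path are the points where it turns; they are vertices of $P$. The triangle inequality gives, for any sites $s$ and $t$:
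\begin{itemize}
\item[(M)] Along a shortest path that starts at $s$, the function $d_t-d_s$ does not increase.
\end{itemize}

As in~\cite{OA}, we work in the real RAM model and assume general position: no vertex of $P$ is equidistant from two sites, no point of the boundary $\bd P$ from three, and no point of $P$ from four.\footnote{The second condition is implicit in~\cite{OA}, where Voronoi vertices on $\bd P$ have degree one. It can be enforced by symbolically gluing an infinitesimally flat triangle to the outside of each edge, which changes no distance in $P$.} The \emph{bisector} $b(s,t)$ is the set where $d_s=d_t$.

\begin{lemma}[\cite{Aronov,AFW}]\label{lem:bis}
Let $s,t,u$ be distinct sites. The bisector $b(s,t)$ is a smooth simple curve that meets $\bd P$ exactly at its two ends, and it separates the points closer to $s$ from those closer to $t$. The bisectors $b(s,t)$ and $b(s,u)$ have at most one common point.
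\end{lemma}

For $x\in b(s,t)$, let $g_s(x)$ be the unit direction in which $\pi(s,x)$ arrives at $x$. It is the gradient of $d_s$. We have $g_s(x)\ne g_t(x)$, since otherwise the two paths would merge at a vertex of $P$ equidistant from $s$ and $t$. The bisector is orthogonal to $g_s-g_t$. It meets $\bd P$ transversally, because distinct unit vectors that arrive at an edge from the inside have different components along that edge. Since three distinct unit vectors are not collinear, $b(s,t)$ and $b(s,u)$ also meet transversally. Hence:
\begin{itemize}
\item[(C)] On $b(s,t)$, the function $d_u-d_s$ has at most one zero. This zero is not an end of $b(s,t)$, and the sign changes there.
\end{itemize}

\begin{lemma}[\cite{Chazelle,GH,Hershberger,HS}]\label{lem:ds}
After $O(n)$ time for preprocessing $P$, the following take $O(\log n)$ time each: locating a point; shooting a ray to $\bd P$; computing $d(x,y)$ or the junction of two paths; and obtaining $\pi(x,y)$ as a search tree. The tree lists the path in constant time per edge. It also supports a binary search in $O(\log n)$ steps, each of which provides an edge and its distance from $x$ in constant time.
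\end{lemma}

Details of this binary search are given in~\cite[Section~4.1]{Wang}. We store each point of $\bd P$ with its edge, so we can compare positions along $\bd P$ in constant time.

Fix a vertex $o$ of $P$, and write $s<t$ if $d(o,s)<d(o,t)$. By general position this orders the sites totally. For a site $t\ne o$, let $t^*$ be the first point of $\bd P$ reached by prolonging $\pi(o,t)$ beyond $t$, with $t^*=t$ if $t\in\bd P$. The following observation drives all our algorithms.

\begin{lemma}\label{lem:order}
Let $s<t$. Then $d_s<d_t$ on $\pi(o,s)$, and $d_t<d_s$ on the segment $tt^*$.
\end{lemma}
\begin{proof}
For $x\in\pi(o,s)$ we have $d_t(x)\ge d(o,t)-d(o,x)>d(o,s)-d(o,x)=d_s(x)$. For $x\in tt^*$ we have $d_s(x)\ge d(o,x)-d(o,s)>d(o,x)-d(o,t)=d_t(x)$.
\end{proof}

\section{Computing Equidistant Points}
Let $\gamma$ be a segment in $P$ or an arc of a bisector $b(s,t)$, with ends $p$ and $q$. Let $j$ be the junction of $\pi(s,p)$ and $\pi(s,q)$. The \emph{funnel} of $s$ over $\gamma$ consists of the two \emph{chains} $\pi(j,p)$ and $\pi(j,q)$. For a bend $w$ of a chain, the \emph{ray} of $w$ is the prolongation of $\pi(s,w)$ beyond $w$.

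\begin{lemma}\label{lem:funnel}
The rays hit $\gamma$ in the order of their bends along $\pi(p,j)\cup\pi(j,q)$. They cut $\gamma$ into pieces, one for $j$ and one for each bend, in this order. On the piece belonging to $a$ we have $d_s(x)=d_s(a)+\|a-x\|$.
\end{lemma}
\begin{proof}
For a segment this is classical~\cite{LP}, so let $\gamma\subseteq b(s,t)$. A shortest path from $s$ meets $b(s,t)$ at most once. Indeed, if it met it at $x$ and later at $y$, then $d_t(y)=d_t(x)+d(x,y)$, so $\pi(t,y)$ would pass through $x$ and $g_s(y)=g_t(y)$. Hence $\gamma$ and the chains bound a disk $F$ on the side of $b(s,t)$ containing $s$, and $F\subseteq P$ because $P$ is simple.

A shortest path turns only around the exterior of $P$. So every bend is a reflex corner of $F$, and its ray enters $F$. The rays prolong shortest paths from $s$, so they meet neither the chains nor each other. They therefore leave $F$ through the interior of $\gamma$, in the stated order. They cut $F$ into sectors, one for each $a$, bounded by a piece of $\gamma$ and by two segments that continue $\pi(s,a)$. For $x$ in this piece, $\pi(s,x)$ arrives through the sector. It can enter the sector only at $a$, and after that it has no corner to turn around.
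\end{proof}

We call $a$ the \emph{anchor} for $s$ of the points in its piece.

\begin{lemma}\label{lem:prim}
For sites $s,t,u$, we can compute in $O(\log^2n)$ time (a) the two ends of $b(s,t)$, and (b) the point equidistant from $s,t,u$, if there is one.
\end{lemma}
\begin{proof}
(a) Let $s<t$. The points $o$ and $t^*$ cut $\bd P$ into two parts. By Lemma~\ref{lem:order}, each part contains an end of $b(s,t)$, and hence exactly one. So the sign of $d_t-d_s$ at a point of that part tells on which side of the point this end lies. A binary search over the vertices of $P$ confines the end to a segment. Binary searches over the rays of the funnels of $s$ and $t$ over this segment give its two anchors. We then solve an equation of constant size. In all we make $O(\log n)$ distance queries.

(b) Compute the ends of $b(s,t)$. By (C), the desired point $c$ exists exactly if $d_u-d_s$ has different signs at these ends. If so, the sign at any $z\in b(s,t)$ tells on which side of $z$ the point $c$ lies. We use this test in a binary search over the rays of the funnel of $s$ over $b(s,t)$.

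Each step needs the point $z$ where a ray hits $b(s,t)$. Shoot the ray to $\bd P$ to get a segment $\sigma$. On $\sigma$ the function $d_t-d_s$ is monotone by (M), and $z$ is its only zero. We find $z$ by an inner binary search over the rays of the funnel of $t$ over $\sigma$. Where such a ray hits $\sigma$, both $d_s$ and $d_t$ are known in constant time, so the inner search takes $O(\log n)$ time.

We thus get the anchor of $c$ for $s$ in $O(\log^2n)$ time, and those for $t$ and $u$ by symmetry. The anchors determine two hyperbolas or lines that cross transversally at $c$. They have $O(1)$ common points, and distance queries identify $c$ among them.
\end{proof}

\section{Topological Structures of Voronoi Diagrams}
The order-$k$ diagram $\ovd{k}$ is cut out of $P$ by the points whose $k$th and $(k+1)$st smallest distances to the sites agree. We write $\vd$ for $k=1$ and $\fvd$ for $k=m-1$, and $\vd[N]$ for the nearest-point diagram of a subset $N\subseteq S$. An \emph{edge} of $\ovd{k}$ is a maximal arc of a bisector $b(s,t)$ in whose interior exactly $k-1$ sites are strictly closer than $s$ and $t$. Each of its ends is either a \emph{leaf} on $\bd P$ or an \emph{interior vertex}, which is equidistant from three sites and has degree three. The \emph{topological structure} of the diagram is this plane graph, together with the position of each vertex and the two sites of each edge. Each edge has two funnels, one for each of its sites.

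\begin{lemma}\label{lem:expand}
A diagram can be computed from its topological structure in $O(E\log n+B)$ time, where $E$ is the number of edges and $B$ is the total number of bends in their funnels.
\end{lemma}
\begin{proof}
For each edge, list its two funnels and walk from one end to the other. While the anchors are $a$ and $a'$, the edge follows the curve $d_s(a)+\|a-x\|=d_t(a')+\|a'-x\|$. The next ray of each funnel lies on a half-line from the current anchor. The edge meets this half-line only where the anchor changes, since a shortest path from a site meets its bisector at most once. So we follow the curve until it first meets one of the two half-lines or the end of the edge. This takes constant time, and every step but the last uses up a ray.
\end{proof}

\begin{lemma}\label{lem:kn}
In $\ovd{k}$, a vertex $w$ of $P$ is a bend of at most one funnel of each site $s$, and only if $s$ is among the $k$ nearest sites of $w$. Hence $B\le kn$.
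\end{lemma}
\begin{proof}
Suppose that $w$ is a bend in the funnel of $s$ over an edge $e$. Its ray depends only on $s$ and $w$. By (M), the set of sites strictly closer than $s$ only grows along the ray. This set has $k-1$ elements where the ray crosses $e$, and at least $k$ after that. So the ray determines $e$, and the set has fewer than $k$ elements at $w$.
\end{proof}

We also need two known size bounds, though not for the nearest-point diagram.

\begin{lemma}\label{lem:size}
(a) $\ovd{k}$ has $O(k(m-k))$ leaves and interior vertices~\cite{LL}. (b) $\fvd$ has size $O(n+m)$ even when its edges are subdivided at every change of anchor~\cite{AFW}.
\end{lemma}

\section{The Geodesic Nearest-Point Voronoi Diagram}
For a site $s$ and a set $N$ of other sites, define the \emph{cell}
\[
V(s,N)=\{x\in P: d_s(x)\le d_t(x)\text{ for all }t\in N\}.
\]
By (M), it contains $\pi(s,x)$ whenever it contains $x$. As bisectors meet each other and $\bd P$ transversally, it is therefore a closed disk. By (C), each site of $N$ keeps a connected part of a bisector $b(s,t)$, so the cell meets $b(s,t)$ in a single arc or not at all.

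The boundary of the cell thus consists of \emph{sides}, which are arcs of $\bd P$ and at most one arc of $b(s,t)$ for each $t\in N$. The latter arc has \emph{label} $t$. Sides meet at \emph{corners}. Sites of $N$ that are not labels do not affect the cell: if $x$ lies outside it, then $\pi(s,x)$ leaves it through a side with some label $t$, and $d_t(x)<d_s(x)$ by (M).

We store a cell as the cyclic list of its sides, and we treat $o$ as a corner. In a diagram, the side with label $t$ in the cell of $s$ and the side with label $s$ in the cell of $t$ are \emph{twins} and point to each other. Two cells share at most one edge, so by planarity the number of sides is linear in the number of sites.

\begin{lemma}[Clipping]\label{lem:clip}
Let $t\notin N\cup\{s\}$. Suppose we are given a point $x\in b(s,t)$ on the boundary of $V(s,N)$, and its place in the list. Then we can turn $V(s,N)$ into $V(s,N\cup\{t\})$ in $O((1+\delta)\log^2n)$ time, where $\delta$ is the number of sides deleted. Only $O(1)$ sides are created, and no labeled side is split.
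\end{lemma}
\begin{proof}
The arc $b(s,t)\cap V(s,N)$ crosses the disk from $x$ to another boundary point $y$, and we must cut off the part closer to $t$. Walk along the boundary from $x$ in the direction in which $d_t-d_s$ decreases, which we read off from $g_s(x)$ and $g_t(x)$. The next point of $b(s,t)$ on this walk is $y$. By Lemma~\ref{lem:prim}, we can look for it on any one side in $O(\log^2n)$ time. On a side in $\bd P$ it must be an end of $b(s,t)$. On a side with label $u$ it must be equidistant from $s,t,u$, and it is present exactly if $d_t-d_s$ has different signs at the two corners. Finally, replace the part we walked over by one side from $x$ to $y$ with label $t$. Every visited side except the first and the last is deleted. By (C), $x$ and $y$ are not on the same labeled side.
\end{proof}

Let $L$ and $R$ be nonempty sets of sites such that $s<t$ for all $s\in L$ and $t\in R$. Their \emph{seam} is the union of the edges of $\vd[L\cup R]$ that have one site in each set.

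\begin{lemma}\label{lem:seam}
The seam consists of disjoint simple paths with both ends on $\bd P$.
\end{lemma}
\begin{proof}
An interior vertex has zero or two seam edges, so we only have to exclude cycles. A cycle would enclose a cell, and hence its site. But by Lemma~\ref{lem:order}, every site is joined to $\bd P$ by a path that avoids the seam: $\pi(s,o)$ for $s\in L$, and $tt^*$ for $t\in R$.
\end{proof}

\subsection{An Algorithm}
We sort the sites and split them into a lower half $L$ and an upper half $R$. We compute the topological structures of $\vd[L]$ and $\vd[R]$ recursively, and merge them as follows. The \emph{final} cells and edges are those of $\vd[L\cup R]$.

\paragraph{Finding the ends of the seam.}
By following lists and twin pointers, we read off the sides of $\vd[L]$ in $\bd P$ in their order from $o$, and likewise for $\vd[R]$. Overlaying the two sequences gives $O(|L|+|R|)$ intervals, each with a fixed nearest site $s\in L$ and a fixed nearest site $t\in R$. The ends of the seam in such an interval are the ends of $b(s,t)$ that lie in it. We compute them and insert each as an extra corner in the cells of $s$ and $t$. These points belong to the final cells, so clipping never removes them.

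\paragraph{Tracing the seam.}
We trace each path of the seam once, from one end to the other. We keep the following invariant: the current cell of a site $s$ is $V(s,N_s)$, where $N_s$ consists of the other sites in the half of $s$ and the sites whose seam edge with $s$ has been traced. In particular, each current cell contains the final one.

Suppose we stand at the first point $x$ of the seam edge $e\subseteq b(s,t)$, and know the place of $x$ on the boundaries of the current cells of $s$ and $t$. This holds at the start of a path. Clip the cell of $s$ by $t$ and the cell of $t$ by $s$, and make the two new sides $I_s$ and $I_t$ twins. Every site of $L\cup R$ other than $s$ and $t$ lies in $N_s\cup N_t$, so
\[
e=I_s\cap I_t .
\]
Both arcs start at $x$, so $e$ is the shorter of the two. We can tell which one this is in $O(\log n)$ time. If $I_t$ ends on $\bd P$, then $e=I_s$. If it ends on a side with label $v$, then by (C) we have $e=I_s$ exactly if $d_t\le d_v$ at the far end of $I_s$.

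By symmetry, assume $e=I_s$, and let $y$ be its far end. If $y\in\bd P$, the path is finished. Otherwise $y$ lies on a side of the cell of $s$ with some label $u$, so it is the final vertex of $s,t,u$. The site $u$ is in the same half as $s$, for otherwise the next edge of the path, between $s$ and $u$, would have been traced already. So the next seam edge lies on $b(u,t)$. In the cell of $t$, the point $y$ lies on $I_t$. In the cell of $u$, it lies on the twin of the side just found, which still exists because it contains the final edge between $s$ and $u$. So we can continue from $y$.

\paragraph{Analysis.}
By Lemma~\ref{lem:seam}, every seam edge is traced. At the end, $N_s$ contains all labels of the final cell of $s$, so the current cells are the final ones. The seam has $O(|L|+|R|)$ edges, and each causes two clips. Hence only $O(|L|+|R|)$ sides ever exist during the merge, and each is deleted at most once. By Lemmas~\ref{lem:prim} and~\ref{lem:clip}, the merge takes $O((|L|+|R|)\log^2n)$ time. Summing over the levels of the recursion gives the following.

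\begin{lemma}\label{lem:near}
After the preprocessing of Lemma~\ref{lem:ds}, the topological structure of the nearest-point diagram of any $m'\ge2$ sites can be computed in $O(m'\log m'\log^2n)$ time and $O(m')$ space.
\end{lemma}

By Lemmas~\ref{lem:expand} and~\ref{lem:kn}, filling in the edges takes $O(n+m\log n)$ more time.

\begin{theorem}\label{thm:near}
The geodesic nearest-point Voronoi diagram of $m$ sites in a simple $n$-gon can be computed in $O(n+m\log m\log^2n)$ time and $O(n+m)$ space.
\end{theorem}

\section{The Geodesic Higher-order Voronoi Diagram}

\subsection{The Number of Bends}
The bound $B\le kn$ suffices when $k\le m/2$. For larger $k$ we use the next lemma. It is weaker than the complexity bound stated in~\cite{OA}, but its second term will be absorbed by the running time.

\begin{lemma}\label{lem:large}
In $\ovd{k}$ we have $B=O(n(m-k)+mE)$.
\end{lemma}
\begin{proof}
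Ignore the first bend of each chain; there are $O(E)$ of these. For any other bend $w$, let $a$ be the last vertex of $P$ before $w$ on the chain. The directed segment $aw$ is the \emph{link} of this bend. It is an edge or a diagonal of $P$. Its \emph{pocket} is the part of $P\setminus aw$ that it cuts off on the side away from the funnel, and is empty if $aw$ is an edge. The pockets of one chain are disjoint. So $O(mE)$ bends in total have a site in their pocket.

Consider the links whose pocket lies to their left and contains no site. If two of them crossed, one would cross the other from left to right. The first lies on a shortest path from a site, and this path meets the second only at the crossing. So that site would lie in the pocket of the second, a contradiction. These links therefore form a plane graph on the vertices of $P$, and only $O(n)$ of them are distinct. The same holds for pockets on the right.

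Finally, fix a link $aw$, and consider the sites that have a bend with this link. By Lemma~\ref{lem:kn}, each of them has only one such bend. They all have the same ray at $w$, and along it their distances differ by nonzero constants. Take the site nearest to $w$ among them. Where the ray crosses its edge, exactly $m-k-1$ sites are strictly farther away, and these include all the other sites under consideration. So a link serves at most $m-k$ bends.
\end{proof}

\subsection{Computing the Topological Structure}
We pass from $\ovd{i}$ to $\ovd{(i+1)}$ for $i=1,\dots,k-1$. Let $Z$ be a closed face of $\ovd{i}$, and let $H$ be its set of $i$ nearest sites. Then $Z$ is a connected component of the set $W$ of points $x$ with $d_h(x)\le d_t(x)$ for all $h\in H$ and $t\notin H$. Each edge of $Z$ has one site in $H$ and one \emph{outer} site not in $H$. Let $N$ be the set of these outer sites. The algorithm needs only $N$, and does not store $H$.

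\begin{lemma}\label{lem:face}
The face $Z$ is a disk. For $x\in Z$, every nearest site of $x$ in $S\setminus H$ belongs to $N$.
\end{lemma}
\begin{proof}
If $y\notin W$, then $d_t(y)<d_h(y)$ for some $h\in H$ and $t\notin H$. By (M), this persists when we prolong $\pi(h,y)$ to $\bd P$. So every point outside $W$ is joined to $\bd P$ outside $W$, and $Z$ has no hole.

Let $t$ be a nearest site of $x$ in $S\setminus H$. By (M), it remains one along $\pi(x,t)$. Since $t\notin W$, this path leaves $Z$, and where it does so we have $d_h=d_t$ for some $h\in H$. Hence $Z$ has an edge on $b(h,t)$.
\end{proof}

In the interior of an edge of $\ovd{(i+1)}$, the $i$ nearest sites are strictly closer than all others, so the edge lies in a single face $Z$. By Lemma~\ref{lem:face}, the edges of $\ovd{(i+1)}$ in $Z$ are exactly the parts of the edges of $\vd[N]$ that lie in $Z$.

We compute $\vd[N]$ by Lemma~\ref{lem:near} and extract these parts. An edge of $\vd[N]$ on $b(t,t')$ can meet an edge of $Z$ only at a point equidistant from $t$, $t'$ and a site of $H$. These points are the vertices of $Z$ whose two edges have outer sites $t$ and $t'$. We match them to the edges of $\vd[N]$ by sorting the pairs $\{t,t'\}$, and cut the edges there. By sorting along $\bd P$, we also find the leaves of $\vd[N]$ that lie in $Z$. We then search the graph from these leaves and from the cuts into $Z$, stopping at cuts. The search reaches every part inside $Z$, because the edges of $\vd[N]$ and $\bd P$ together form a connected graph.

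After treating all faces, we join the new edges at their interior vertices by sorting the triples of sites, order the edges at each vertex by their tangents, and sort the leaves along $\bd P$. This determines the faces of $\ovd{(i+1)}$, since they are disks.

\paragraph{Analysis.}
By Lemma~\ref{lem:size}(a), the faces of $\ovd{i}$ have $O(im)$ edges in total. So one round takes $O(im\log m\log^2n)$ time and $O(im)$ space, and all rounds take $O(k^2m\log m\log^2n)$ time. We finish with Lemma~\ref{lem:expand}, where $E=O(k(m-k))$. If $k\le m/2$, then $B\le nk$. Otherwise $m-k<k$, and Lemma~\ref{lem:large} gives $B=O(n(m-k)+k^2m)$.

\begin{theorem}\label{thm:k}
The geodesic order-$k$ Voronoi diagram of $m$ sites in a simple $n$-gon can be computed in $O(k^2m\log m\log^2n+\min\{nk,n(m-k)\})$ time, using $O(n+km)$ space apart from the output.
\end{theorem}

\section{The Geodesic Farthest-Point Voronoi Diagram}
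For this diagram we can afford only $O(m)$ calls to Lemma~\ref{lem:prim}. We first find the leaves, and then work inward.

\begin{lemma}\label{lem:arc}
For any set of sites, the points of $\bd P$ with a given farthest site $t$ form a single arc, if there are any.
\end{lemma}
\begin{proof}
For $u\ne t$, let $A_u$ be the open arc of $\bd P$ on which $d_t<d_u$. Any two such arcs $A_u$ and $A_v$ intersect. Indeed, the disk $V(t,\{u,v\})$ has at most two labeled sides, which share at most one point, so it has a side in $\bd P$. Hence the union of the arcs $A_u$ is connected, and the set in question is its complement in $\bd P$.
\end{proof}

\paragraph{The diagram along the boundary.}
We insert the sites in increasing order. We maintain the partition of $\bd P$ by farthest site, as a list of arcs that begins and ends at $o$. A new site $t$ is the farthest from $o$ so far. So its arc contains $o$, and by Lemma~\ref{lem:order} it does not contain $t^*$. We find this arc by scanning inward from each end of the list. For an old arc with site $u$, compute the ends of $b(t,u)$. If neither lies in the arc, delete the arc and go on. Otherwise shorten it to the first such end and stop. Each insertion adds two entries to the list, so the scans take $O(m\log^2n)$ time in total.

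\paragraph{The shape of the diagram.}
By (M), the farthest site $t$ of a point $x$ remains farthest when we prolong $\pi(t,x)$. So every face of $\fvd$ reaches $\bd P$, and the edges form a forest. By Lemma~\ref{lem:arc}, there are as many faces as leaves. A forest with $h$ leaves, all on $\bd P$, and $\kappa$ components has $h-\kappa+1$ faces. So the edges form a single tree, as was shown in~\cite{AFW}. By (C), each bisector carries at most one edge.

Let $r(x)=\max_{s\in S}d_s(x)$, and let $\mu(s,t)$ be the midpoint of $\pi(s,t)$. Along $b(s,t)$, the derivative of $d_s$ vanishes only where $g_s=-g_t$, that is, only at $\mu(s,t)$. There $d_s$ is smallest. So $d_s$ strictly increases as we move along $b(s,t)$ away from $\mu(s,t)$.

\begin{lemma}\label{lem:ascend}
At each interior vertex $v$ of $\fvd$, the function $r$ strictly increases from $v$ along at least two of the three edges.
\end{lemma}
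\begin{proof}
The gradients $g_s,g_t,g_u$ of the three sites of $v$ form a triangle inscribed in the unit circle. The edge on $b(s,t)$ leaves $v$ in the direction of the outer normal of the side $g_sg_t$. The slope of $r$ in this direction is positive unless the origin lies on or beyond the line of that side. This happens for at most one side. An edge with positive initial slope moves away from $\mu(s,t)$, so $r$ increases along all of it.
\end{proof}

\paragraph{The diagram inside the polygon.}
We maintain the leaves of the subtree $T$ of edges not yet reported. For this we keep a cyclic list of distinct sites, with one leaf $p(s,t)$ of $T$ for each consecutive pair $s,t$. The edge of $T$ at $p(s,t)$ lies on $b(s,t)$. The partition of $\bd P$ provides the initial list.

For three consecutive sites $s,t,u$, we call the point $c$ equidistant from them a \emph{candidate} if it exists and lies on the closed arc of $b(s,t)$ from $p(s,t)$ to $\mu(s,t)$. Its \emph{key} is $d_s(c)$. We can compute it in $O(\log^2n)$ time: find $\mu(s,t)$ by binary search on $\pi(s,t)$, compare the signs of $d_u-d_s$ at the two ends of the arc, and apply Lemma~\ref{lem:prim}.

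\begin{lemma}\label{lem:ear}
If the list has at least three sites, then a candidate exists. A candidate $c$ with the largest key, defined by $s,t,u$, is a vertex of $T$ adjacent to both $p(s,t)$ and $p(t,u)$.
\end{lemma}
\begin{proof}
Among the non-leaf vertices of $T$, let $v$ maximize $r$. By Lemma~\ref{lem:ascend}, two edges ascend from $v$, and they must end at leaves of $T$. These edges share a site, which occurs only once in the list, so the two leaves are consecutive. As both edges descend from their leaves to $v$, the point $v$ is a candidate with key $r(v)$.

Hence $d_s(c)\ge r(v)$. Put $p=p(s,t)$. The point $p$ lies on $\bd P$ or is equidistant from $s$, $t$ and a site no longer in the list. So $c\ne p$ by general position. The edge of $T$ at $p$ runs along $b(s,t)$ to a non-leaf vertex $v'$, and
\[
d_s(v')=r(v')\le r(v)\le d_s(c)<d_s(p).
\]
Since $d_s$ decreases from $p$ to $\mu(s,t)$ and increases elsewhere as we move away from $p$, this edge contains $c$. As $c$ is equidistant from three sites, it is the end $v'$. The edge at $c$ on $b(t,u)$ is the only edge on that bisector, so it is the one that ends at $p(t,u)$.
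\end{proof}

We keep the candidates in a heap. In each step we take one with the largest key, report its two edges, remove $t$ from the list, set $p(s,u)=c$, and update $O(1)$ candidates. When two sites remain, we report the edge between the two remaining leaves. There are fewer than $m$ steps, and each takes $O(\log m+\log^2n)$ time. By Lemmas~\ref{lem:expand} and~\ref{lem:size}(b), filling in the edges takes $O(n+m\log n)$ time.

\begin{theorem}\label{thm:far}
The geodesic farthest-point Voronoi diagram of $m$ sites in a simple $n$-gon can be computed in $O(n+m\log m+m\log^2n)$ time and $O(n+m)$ space.
\end{theorem}

\end{document}
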